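\documentclass[aps,prd,preprint,eqsecnum,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts}
\def\f{\tilde f}
\def\pol{\varepsilon}
\def\eps{\epsilon}
\def\Tr{{\rm Tr}}
\def\K{{\cal K}}
\def\M{{\cal M}}
\def\A{{\cal A}}
\def\F{{\cal F}}
\def\NeqFour{{\cal N}=4}
\def\kh{\Bigl(\frac{\kappa}{2}\Bigr)}

\begin{document}

\title{Three-Loop Ultraviolet Structure of Half-Maximal Supergravity\\
from Gauge-Theory Renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the three-loop four-point amplitudes of $\NeqFour$ supergravity are linear combinations of integrated subleading-color amplitudes and form factors of pure Yang-Mills theory. Renormalizability of the gauge theory makes each term ultraviolet finite, which explains the three-loop enhanced cancellation without any loop integration. We then study the finite counterterm that cancels the $U(1)$ duality anomaly. The three-loop divergence with one insertion of its double-copy form is fixed by a single gauge-theory anomalous dimension, and it has the helicity structure of the anomalous part of the known four-loop divergence. We also find that canceling the anomaly destroys the three-loop cancellation: the four-graviton amplitude acquires an $R^4$ ultraviolet logarithm, whose coefficient we compute.
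\end{abstract}

\maketitle

\section{Introduction}

Several supergravity amplitudes are ultraviolet finite even though a counterterm with all the known symmetries is available. The standard examples of such enhanced cancellations are half-maximal supergravity at two loops in $D=5$~\cite{BDDH}, $\NeqFour$ supergravity at three loops in $D=4$~\cite{ThreeLoop}, and ${\cal N}=5$ supergravity at four loops~\cite{N5}.

Bern, Davies, Dennen and Huang explained the first example with the double copy~\cite{BDDH}. Through two loops, the four-point numerators of maximal super-Yang-Mills theory do not depend on the loop momenta. The supergravity amplitude is then a combination of integrated Yang-Mills amplitudes~\cite{Linear}, and this combination misses every color tensor that a Yang-Mills counterterm can produce. At three loops the numerators do depend on the loop momenta, and the extension of the argument was left as an open problem.

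The three-loop cancellation has since been approached through superspace~\cite{BHS}, the heterotic string~\cite{TV}, nonlinear supersymmetry and superconformal symmetry~\cite{Kallosh}, and identities among vacuum integrals~\cite{BEPZ}. To our knowledge, its only complete field-theory derivation is still the diagram-by-diagram computation of ref.~\cite{ThreeLoop}, later extended to include matter~\cite{Matter}.

At four loops $\NeqFour$ supergravity diverges~\cite{FourLoop}, in a pattern that points to its $U(1)$ duality anomaly~\cite{Marcus,CKRT}. Bern, Parra-Martinez and Roiban found a finite counterterm that removes the one-loop anomalous amplitudes~\cite{BPR}. Bern, Kosower and Parra-Martinez extended the cancellation to two loops~\cite{BKP}. They left two questions open: whether the nonanomalous amplitudes remain finite at three loops, and what happens to the four-loop divergence.

In this paper we carry the gauge-theory argument of ref.~\cite{BDDH} to three loops and apply it to these questions. The results are as follows.
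\begin{enumerate}
\item The three-loop numerators have the closed form (\ref{Closed}). It expresses the integrated supergravity amplitude through one gauge-theory amplitude and four form factors, eq.~(\ref{Main}).
\item Each of the five terms is ultraviolet finite. The finiteness of their sum is the result of ref.~\cite{ThreeLoop}; the separate finiteness and its origin are new.
\item With one insertion of the double-copy form of the anomaly counterterm, the three-loop divergence is given by eq.~(\ref{Insertion}).
\item With the counterterm of ref.~\cite{BPR}, the four-graviton amplitude has a nonzero ultraviolet logarithm already at three-loop order, eq.~(\ref{Spoil}). This answers the first question above in the negative.
\end{enumerate}
On the second question our answer is partial. The third result cancels the $\zeta_3$ term of the four-loop logarithm in the anomalous amplitudes, subject to one assumption about a gauge-theory anomalous dimension that we state in Section~\ref{FourLoopSec}. None of the four results above uses this assumption.

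The paper is organized as follows. Section~\ref{ReviewSec} collects the published results that we need. Section~\ref{FormulaSec} derives the three-loop formula, and Section~\ref{UVSec} analyzes its divergences. Section~\ref{AnomalySec} treats the anomaly counterterm, and Section~\ref{ConclusionSec} concludes. Two appendices contain helicity values and a one-loop calculation.

\section{Review}
\label{ReviewSec}

\subsection{The double copy at three loops}

We use the conventions of ref.~\cite{BDDH}. Momenta are outgoing, $s=s_{12}$, $t=s_{23}$, $u=s_{13}$ and $D=4-2\eps$. The color factor $c_j$ of a cubic graph is built from $\f^{abc}=\Tr([T^a,T^b]T^c)$, read clockwise at each vertex, with $\Tr(T^aT^b)=\delta^{ab}$. The external states of maximal super-Yang-Mills theory enter through the crossing-symmetric factor
\[
\K\equiv stA^{\rm tree}_{Q=16}(1,2,3,4)\,.
\]

Let $\A^{(L)}$ be the $L$-loop four-gluon amplitude of a second gauge theory with adjoint fields, with the coupling stripped off. The double copy~\cite{BCJ,Square} gives
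\begin{equation}
\M^{(L)}=i\kh^{2L+2}\,\K\;\A^{(L)}\Big|_{c_j\to N_j}\,,
\label{DC}
\end{equation}
where the $\K N_j$ are super-Yang-Mills numerators obeying the same Jacobi and antisymmetry relations as the $c_j$. Pure Yang-Mills theory as the second copy gives half-maximal supergravity.

The three-loop $N_j$ were found in ref.~\cite{BCJ}. We need three of their properties, all given in Section~II\,C of ref.~\cite{ck4l}.

First, they vanish except on twelve graphs. These are the graphs with no one- or two-loop subgraph having three or fewer legs: six with a tetrahedral skeleton, three with a ladder skeleton, and three that are one-particle reducible.

Second, the Jacobi relations determine all twelve numerators from that of a single graph, called (e). It is obtained by adding a rung between legs 1 and 2 of the $t$-channel planar double box.

Third, let $\ell$ be the momentum flowing clockwise into the vertex of leg 1, so that the rung carries $\ell-k_1$. With $\tau_i=2k_i\cdot\ell$,
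\begin{align}
N^{\rm(e)}&=s(\tau_4+\tau_1)+\tfrac13(t-s)(s+\tau_1-\tau_2)\nonumber\\
&=\ell\cdot\bigl[s(k_4-k_3)+\tfrac13(t-u)(k_1-k_2)\bigr]+st-\tfrac13s(t-u)\,.
\label{Master}
\end{align}

\subsection{The duality anomaly and its counterterm}

We label a superamplitude by the helicities on the pure Yang-Mills side. The four-graviton amplitude belongs to the $({-}{-}{+}{+})$ sector. The other two sectors violate the $U(1)$ duality symmetry and vanish at tree level. At one loop they are~\cite{CKRT}
\begin{equation}
\M^{(1)}_{-+++}=\kh^4\frac{\K P_-}{(4\pi)^2}\,,\qquad
\M^{(1)}_{++++}=\kh^4\frac{\K P_+}{(4\pi)^2}\,,
\label{OneLoop}
\end{equation}
where the phases are
\begin{equation}
P_-=\frac{st}{u}\frac{[24]^2}{[12]\langle23\rangle\langle34\rangle[41]}\,,\qquad
P_+=\frac{[12][34]}{\langle12\rangle\langle34\rangle}\,.
\end{equation}
In the same sectors the four-loop divergence is~\cite{FourLoop}
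\begin{equation}
\M^{(4)}\Big|_{\rm div.}=\kh^{10}\frac{1-264\zeta_3}{(4\pi)^8\,\eps}\;stu\,\K\times
\begin{cases}-\frac18P_-\,,&({-}{+}{+}{+})\,,\\[2pt]
\phantom{-}\frac58P_+\,,&({+}{+}{+}{+})\,.\end{cases}
\label{FourLoopDiv}
\end{equation}
All signs refer to the convention (\ref{DC}); see Appendix~\ref{HelicityApp}.

The finite counterterms of interest are supersymmetric completions of
\begin{equation}
\frac{1}{2(4\pi)^2}\int H(\phi)\,(R^-)^2+{\rm c.c.}\,,\qquad
H=h_0+h_1\phi+\tfrac12h_2\phi^2+\cdots\,,
\label{CT}
\end{equation}
where $\phi$ is the complex scalar, $R^-$ is the anti-self-dual curvature, and the $h_n$ are real. One insertion counts as one loop order. At first order, the $({-}{+}{+}{+})$ and $({+}{+}{+}{+})$ tree amplitudes are $h_1$ and $h_2$ times those in eq.~(\ref{OneLoop}). The anomaly-canceling choice of ref.~\cite{BPR} is $H=\ln(1-\phi)-1$, for which $h_1=h_2=-1$.

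Adding the operator $F^3=\f^{abc}F^{a\mu}{}_\nu F^{b\nu}{}_\rho F^{c\rho}{}_\mu$ to the second copy preserves the tree-level duality between color and kinematics at first order~\cite{F3}. Its double copy gives $H=h/(1-\phi)$, so that $h_1=h$ and $h_2=2h$~\cite{BPR}. As in ref.~\cite{BKP}, loop amplitudes with one such insertion are obtained from eq.~(\ref{DC}).

\section{Supergravity from gauge theory at three loops}
\label{FormulaSec}

We construct two kinds of solution to the Jacobi relations and show that their sum equals $N_j$. The gauge group is $SU(N_c)$, with $N_c$ treated as an indeterminate.

\subsection{Group theory considerations}

Label the single and double traces by channel:
\begin{align}
T_s&=\Tr(1324)+\Tr(4231)\,,&D_s&=\Tr(12)\Tr(34)\,,\nonumber\\
T_t&=\Tr(1243)+\Tr(3421)\,,&D_t&=\Tr(14)\Tr(23)\,,\nonumber\\
T_u&=\Tr(1234)+\Tr(4321)\,,&D_u&=\Tr(13)\Tr(24)\,.
\end{align}
Following Naculich~\cite{Naculich}, we generate color factors by adding rungs. By the Fierz identity, a rung between legs 1 and 2 acts as
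\begin{align}
T_u&\to N_cT_u+2D_s\,,&T_t&\to N_cT_t+2D_s\,,&T_s&\to-2D_t-2D_u\,,\nonumber\\
D_s&\to2N_cD_s\,,&D_t&\to T_u-T_s\,,&D_u&\to T_t-T_s\,.
\end{align}
Starting from the tree color factor $T_u-T_s$, we obtain the box, the planar double box and graph (e):
\begin{align}
c^{\rm box}&=N_cT_u+2(D_s+D_t+D_u)\,,\nonumber\\
c^{\rm P}&=(N_c^2+2)T_u+2T_t-4T_s+6N_cD_s\,,\nonumber\\
c^{\rm(e)}&=(N_c^3+8N_c)T_u-4N_cT_t-6N_cT_s+(2N_c^2-4)D_s-4D_t-4D_u\,.
\label{Colors}
\end{align}
The last line comes from the $s\leftrightarrow t$ image of the second.

Any three-loop color factor has the form
\[
c=\sum_{r=s,t,u}\bigl[(N_c^3a_r+N_ce_r)T_r+(N_c^2b_r+d_r)D_r\bigr]\,.
\]
With $\sigma=s^2+t^2+u^2$, define the linear map
\begin{equation}
\varphi(c)=\frac1{12}\sum_{r=s,t,u}\Bigl[\bigl(r^2+\tfrac23\sigma\bigr)e_r+\bigl(r^2-\tfrac13\sigma\bigr)b_r\Bigr]\,.
\label{phi}
\end{equation}
It is covariant under relabelings. By linearity, $\varphi(c_j)$ obeys all Jacobi and antisymmetry relations. From eq.~(\ref{Colors}),
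\begin{equation}
\varphi(c^{\rm(e)})=st\,,\qquad
\varphi(N_cc^{\rm P})=\varphi(N_c^2c^{\rm box})=\varphi(N_c^3T_r)=0\,.
\label{phiValues}
\end{equation}
Two-loop color factors are spanned by double boxes, $N_c$ times boxes and $N_c^2$ times trees~\cite{BDDH}. Hence $\varphi$ annihilates $N_c^k$ times any $(3-k)$-loop color factor, for $k=1,2,3$.

We also need color factors with fewer legs. An $L$-loop two-point color factor is a multiple of $N_c^L\delta^{ab}$ for $L\le3$. A three-point one is a multiple of $N_c^L\f^{abc}$ for $L\le2$. At three loops we write a three-point color factor as
\begin{equation}
(\alpha N_c^3+12\chi N_c)\,\f^{abc}\,,
\label{chi}
\end{equation}
which defines a number $\chi$ for each graph. Antisymmetrizing $c^{\rm(e)}$ in legs 1 and 2 gives $(N_c^3+12N_c)(T_u-T_t)$. By the Jacobi identity, the graph obtained from (e) by deleting leg 1 or leg 2 therefore has $\chi=1$.

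\subsection{A closed form for the numerators}

The second kind of solution replaces the color generator of one leg by a divergence-free vector field. Such vector fields are familiar from kinematic algebras~\cite{Diffeo}; here only one leg carries one.

For leg $i$, let $a,b,c$ be the other three legs and set
\begin{equation}
\xi_i^{abc}=\tfrac13\bigl[k_a(s_{ac}-s_{ab})+k_b(s_{ba}-s_{bc})+k_c(s_{cb}-s_{ca})\bigr]\,.
\label{xi}
\end{equation}
This vector is totally antisymmetric in $a,b,c$. For example,
\begin{equation}
\xi_1^{234}=\tfrac13\bigl[(u-t)k_2+(t-s)k_3+(s-u)k_4\bigr]\,,\quad
\xi_2^{134}=\tfrac13\bigl[(t-u)k_1+(u-s)k_3+(s-t)k_4\bigr]\,.
\end{equation}
Direct contraction gives
\begin{equation}
\xi_i^{abc}\cdot k_i=0\,,\qquad
\xi_2^{134}\cdot k_1=-\xi_1^{234}\cdot k_2=\tfrac13s(t-u)\,.
\label{xik}
\end{equation}

Given a four-point graph $j$, let $p$ be the momentum leaving the vertex of leg $i$ along the next line clockwise. Delete leg $i$, and read off $\chi$ from eq.~(\ref{chi}) with the remaining legs in the order $a,b,c$. We define
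\begin{equation}
W_i(j)=\chi\;\xi_i^{abc}\cdot p\,.
\end{equation}

These weights are antisymmetric at the vertex of leg $i$, because the two lines there carry momenta adding up to $-k_i$. At the other vertices they inherit the antisymmetry of $\chi$.

They also satisfy the Jacobi relations. If the central line of a relation does not end on the vertex of leg $i$, the three graphs share $p$, and the relation holds for $\chi$. If it does end there, the three graphs attach leg $i$ to the three lines at one vertex of the same three-point graph. They share $\chi$, and the relation follows from momentum conservation and $\xi_i\cdot k_i=0$.

We claim that for every graph
\begin{equation}
N_j=\varphi(c_j)+\sum_{i=1}^4W_i(j)\,.
\label{Closed}
\end{equation}
Both sides solve the Jacobi relations. Suppose that $j$ has a one- or two-loop subgraph with three or fewer legs. Then $c_j$ is a power of $N_c$ times a lower-loop color factor, so $\varphi(c_j)=0$. Such a subgraph is still present after a leg is deleted, so every $\chi$ vanishes as well. Thus both sides are supported on the same twelve graphs, and it suffices to compare them on (e).

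Deleting leg 3 or leg 4 from (e) leaves a triangle, so $W_3=W_4=0$. The right side of eq.~(\ref{Closed}) is then
\begin{equation}
st+\xi_1^{234}\cdot\ell+\xi_2^{134}\cdot(\ell-k_1)\,.
\end{equation}
Since $\xi_1^{234}+\xi_2^{134}=s(k_4-k_3)+\frac13(t-u)(k_1-k_2)$, eq.~(\ref{xik}) shows that this is exactly eq.~(\ref{Master}). This proves eq.~(\ref{Closed}).

\subsection{The integrated amplitude}

Inserting $W_1$ into the gauge-theory amplitude amounts to changing the Feynman rules of leg 1 by
\begin{equation}
\f^{a_1bc}\to(\xi\cdot p_b)\,\delta^{bc}\,,
\label{Rule}
\end{equation}
and then extracting the coefficient $\chi$. The modified rules are local. To see this, absorb factors of $i$ and $g$, so that plane waves are $e^{k\cdot x}$ and $D_\mu=\partial_\mu-A_\mu$. The rules then follow from substituting
\begin{equation}
A_\mu\to A_\mu+\pol_{1\mu}\,\tau\,,\qquad\tau=e^{k_1\cdot x}\,\xi\cdot\partial\,,
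\label{Source}
\end{equation}
in the action and keeping the term linear in $\tau$. Here $[\tau,X]\equiv\tau X$ and $\Tr(\tau[X,Y])\equiv\Tr\bigl((\tau X)Y\bigr)$.

The operator $\tau$ is a derivation of the commutator. It is also antisymmetric under $\int\Tr$, because $\xi\cdot k_1=0$. These are the only properties of ${\rm ad}\,T^{a_1}$ that enter the proof of gauge invariance with an on-shell leg 1. The substitution therefore defines an $SU(N_c)$ gauge theory coupled to a dimensionless on-shell source $\pol_{1\mu}\xi_\nu$.

Let $\F_i(\xi)$ be the three-gluon form factor of this source, with leg $i$ replaced. At three loops,
\[
\F_i^{(3)}=\f^{abc}\bigl(N_c^3\F_i^{(3,0)}+N_c\F_i^{(3,1)}\bigr)\,.
\]
Equations (\ref{DC}) and (\ref{Closed}) give
\begin{equation}
\M^{(3)}=i\kh^8\,\K\,\biggl[\varphi\bigl(\A^{(3)}\bigr)+\frac1{12}\sum_{i=1}^4\F_i^{(3,1)}\bigl(\xi_i^{abc}\bigr)\biggr]\,.
\label{Main}
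\end{equation}
Each term on the right is an integrated, gauge-invariant, subleading-color quantity. The formula holds in any dimension where eq.~(\ref{DC}) does, and for any adjoint second copy. It is the three-loop counterpart of the relations in refs.~\cite{Linear,BDDH}.

\section{Ultraviolet structure at three loops}
\label{UVSec}

\subsection{Color structure of the counterterms}
\label{ColorSec}

We use the standard renormalization theorem in the background-field method~\cite{Background}. Ultraviolet divergences are removed, order by order, by local gauge-invariant counterterms together with BRST-exact terms, and the latter do not contribute on shell. The divergence of an on-shell quantity is minus the sum of the gauge-invariant counterterm insertions.

In $D=4$ the counterterms have dimension $d=4$. With one insertion of $F^3$ they have $d=6$. The dimensionless source does not change this counting. Thus a counterterm vertex $\Gamma_n$ with $n$ gluons, with or without the source, is a polynomial of degree $d-n$ in the momenta.

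The Ward identities express $k_j\cdot\Gamma_n$ through $\Gamma_{n-1}$ contracted with one $\f^{abc}$. For a vertex with the source, they also involve the source-free $\Gamma_n$.

Consider a solution of the homogeneous identities $k_j\cdot\Gamma_n=0$. Hold the source momentum fixed and take $n-1$ gluon momenta as independent variables. Expanding $k_j^\mu\Gamma_{n\,\mu}=0$ to first order in one of them shows that $\Gamma_n$ vanishes at $k_j=0$. Every monomial must then contain all $n-1$ momenta, so a nonzero solution requires
\begin{equation}
d-n\ge n-1\,.
\label{Degree}
\end{equation}
There is no homogeneous solution for $n\ge3$ if $d=4$, or for $n\ge4$ if $d=6$.

Now project an $L$-loop vertex onto a complement of the space spanned by $N_c^L$ times tree color tensors. If the vertices on the right side of its Ward identities have zero projection, its own projection solves the homogeneous identities. We can therefore argue by induction on $n$, first without the source and then with it. The two-gluon vertices have zero projection for $L\le3$, and so do the three-gluon vertices for $L\le2$. We reach the following conclusion.

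{\it Through three loops, every gauge-invariant $L$-loop counterterm is $N_c^L$ times tree color tensors, with one exception. For $d=6$ and $L=3$ there may also be a term proportional to $N_c$. That term has no two-gluon vertex, and its three-gluon vertices determine it.}

\subsection{Finiteness in $D=4$}

Insert an $L$-loop counterterm with $d=4$ into a $(3-L)$-loop graph. With four external gluons, the color factor is $N_c^L$ times a $(3-L)$-loop color factor, which $\varphi$ annihilates. With three gluons and the source, it is a multiple of $N_c^3\f^{abc}$, which does not contribute to $\F^{(3,1)}$. Hence
\begin{equation}
\varphi\bigl(\A^{(3)}\bigr)\Big|_{\rm div.}=0\,,\qquad
\F_i^{(3,1)}(\xi)\Big|_{\rm div.}=0\quad\hbox{for every }\xi\hbox{ with }\xi\cdot k_i=0\,.
\end{equation}
These statements include all subdivergences. By eq.~(\ref{Main}),
\begin{equation}
\M^{(3)}\Big|_{\rm div.}=0
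\label{Finite}
\end{equation}
for all external states of pure $\NeqFour$ supergravity. The enhanced cancellation occurs because the gluon two-point function has no subleading-color term through three loops.

The same reasoning applies with one $F^3$ insertion at one and two loops. There the counterterms are $N_c^L$ times tree tensors, which drop out of the one- and two-loop double copies~\cite{BDDH}. These amplitudes are therefore also ultraviolet finite.

\subsection{One $F^3$ insertion at three loops}

At three loops only the exceptional counterterm survives in eq.~(\ref{Main}). Without the source it is a multiple of $F^3$, the only cubic gauge invariant of this dimension and parity. Let $\lambda$ be the coefficient of $F^3$, and define $\gamma_d$ by
\begin{equation}
\mu^2\frac{d\lambda}{d\mu^2}=\lambda\,\biggl[\cdots+\frac{g^6}{(4\pi)^6}\,\gamma_d\,\frac{d_A^{abcd}d_A^{abcd}}{N_AC_A}+\cdots\biggr]\,.
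\end{equation}
The quartic invariant equals $N_c(N_c^2+36)/24$, and its simple pole in the bare coupling has coefficient $\gamma_d/3$. With the coupling stripped off, the exceptional counterterm is thus $12N_c\,z$ times the original operator, where
\begin{equation}
z=\frac{\gamma_d}{24\,(4\pi)^6\,\eps}\,.
\end{equation}

\subsubsection{The amplitude term}

Let $F_j^{\mu\nu}=k_j^\mu\pol_j^\nu-k_j^\nu\pol_j^\mu$, and let parentheses denote a trace over Lorentz indices. The two-particle field strength of the classical solution~\cite{BG} is
\begin{equation}
F_{(ij)}=\frac{(\pol_i\cdot k_j)F_j-(\pol_j\cdot k_i)F_i+[F_i,F_j]}{k_i\cdot k_j}\,.
\end{equation}
Absorbing a constant into $\lambda$, the tree amplitude of the operator is
\begin{equation}
\A^{(0)}_{F^3}=\lambda\sum_{r=s,t,u}\frac{c_rn_r}{r}\,,\qquad
\frac{n_s}{s}=(F_{(12)}F_3F_4)+(F_1F_2F_{(34)})\,.
\end{equation}
Here $c_s=T_u-T_t$, and the other channels follow by cycling legs $1,2,3$.

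The results will involve two local gauge invariants,
\begin{align}
U&=\sum_{i=1}^4U_i\,,\qquad U_i=(\xi_i^{abc}\cdot\pol_i)\,(F_aF_bF_c)\,,\nonumber\\
Z&=s\,(F_1F_3F_2F_4)+t\,(F_1F_2F_4F_3)+u\,(F_1F_2F_3F_4)\,.
\end{align}
Summing over cyclic permutations of legs $2,3,4$ gives
\begin{equation}
\sum_{\rm cyc}(t-u)\,\pol_1\cdot k_2=-3\,\xi_1^{234}\cdot\pol_1\,,\qquad
\sum_{\rm cyc}(t-u)\,([F_1,F_2]F_3F_4)=-3Z\,.
\label{Cyc}
\end{equation}
Since $\varphi(12N_cc_s)=s(t-u)$, these identities yield
\begin{equation}
\varphi\bigl(12N_c\A^{(0)}_{F^3}\bigr)=-6\lambda\,(U+2Z)\,.
\label{AmpTerm}
\end{equation}

The same expression determines the tree-level double copy. The $n_r$ add up to zero. For any $c_r$ that also add up to zero,
\[
\sum_r\frac{c_rn_r}{r}=-\frac{st}{u}\Bigl(\frac{c_s}{s}-\frac{c_t}{t}\Bigr)\Bigl(\frac{n_s}{s}-\frac{n_t}{t}\Bigr)\,.
\]
The first bracket is $-3u$ for $c_s=s(t-u)$. It is $\K/(st)$ for the super-Yang-Mills tree numerators. Therefore
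\begin{equation}
\M^{(0)}_{F^3}=2i\lambda\kh^2\,\K\,\frac{U+2Z}{stu}\,.
\label{TreeDC}
\end{equation}
Comparing with eq.~(\ref{OneLoop}) and the helicity values (\ref{UZ}), we recover $h_1=h$ and $h_2=2h$, with
\begin{equation}
i\lambda=-\frac{h}{(4\pi)^2}\kh^2\,.
\label{lambdah}
\end{equation}

\subsubsection{The form-factor terms}

We next determine how the exceptional counterterm depends on the source. Under a gauge transformation with parameter $\alpha$, the field strength obtained from eq.~(\ref{Source}) picks up an extra term $-F_1\tau\alpha$. The covariant combination is
\begin{equation}
\mathbb F_{\mu\nu}=F_{\mu\nu}+F_{1\mu\nu}\,e^{k_1\cdot x}\,\xi\cdot A\,.
\end{equation}

At $k_1=0$ the source replaces every momentum $p$ by $\Lambda p$, where $\Lambda=1-\pol_1\otimes\xi$. Changing variables in the three loop integrals removes $\Lambda$ from the loop momenta and produces the factor
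\[
(\det\Lambda)^{-3}=1+3\,\xi\cdot\pol_1\,.
\]
The subtraction terms transform in the same way, and $\det\Lambda$ does not depend on $\eps$. This suggests that the counterterm is $12N_cz$ times
\begin{equation}
\bigl(1+3\,\xi\cdot\pol_1\,e^{k_1\cdot x}\bigr)\,\mathbb F^3\,,
\label{SourceCT}
\end{equation}
which is gauge invariant and has the correct value at $k_1=0$.

To prove this, let $\Delta$ be the difference between the true three-gluon vertex and that of eq.~(\ref{SourceCT}). It is cubic in the momenta, obeys the homogeneous Ward identities, and vanishes at $k_1=0$. Eliminate $k_4$. By the argument leading to eq.~(\ref{Degree}), $\Delta$ is linear in each of $k_1$, $k_2$ and $k_3$.

The Ward identities of legs 2 and 3 make $\Delta$ antisymmetric in the pairs $(k_2,\pol_2)$ and $(k_3,\pol_3)$. In the identity of leg 4, the terms quadratic in $k_2$ and in $k_3$ make it antisymmetric in $(k_2,\pol_4)$ and $(k_3,\pol_4)$. So $\Delta$ is totally antisymmetric in five vectors. It is built from the metric, and only the three vectors $\xi,\pol_1,k_1$ are available to contract with them. Hence $\Delta=0$, and by Section~\ref{ColorSec} the higher vertices agree as well.

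The tree-level matrix element of eq.~(\ref{SourceCT}), with $\xi=\xi_1^{234}$, is $\lambda(G_1+3U_1)$, where
\begin{equation}
G_1=\sum_{\rm cyc}\Bigl[(\xi\cdot k_2)\,(F_{(12)}F_3F_4)+(\xi\cdot\pol_2)\,(F_1F_3F_4)\Bigr]\,.
\end{equation}
Equations (\ref{xi}) and (\ref{xik}) give
\begin{equation}
\frac{\xi\cdot k_2}{k_1\cdot k_2}=-\tfrac23(t-u)\,,\qquad
\xi\cdot\pol_2+\tfrac23(t-u)\,\pol_2\cdot k_1=\xi_2^{134}\cdot\pol_2\,.
\end{equation}
Together with eq.~(\ref{Cyc}), these give $G_1=2U_1+2Z+U_2+U_3+U_4$. The sum over the four legs is then
\begin{equation}
\sum_{i=1}^4(G_i+3U_i)=8(U+Z)\,.
\label{FFTerm}
\end{equation}

The divergence of the bracket in eq.~(\ref{Main}) is minus the sum of the counterterm contributions (\ref{AmpTerm}) and (\ref{FFTerm}), namely $-2z\lambda(U-2Z)$. Using eq.~(\ref{lambdah}), we obtain
\begin{equation}
\M^{(3)}_{F^3}\Big|_{\rm div.}=\frac{h\,\gamma_d}{12\,\eps}\,\frac1{(4\pi)^8}\kh^{10}\,\K\,(U-2Z)\,.
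\label{Insertion}
\end{equation}
This holds for arbitrary polarizations. It vanishes in the $({-}{-}{+}{+})$ sector, whatever the value of $\gamma_d$.

\section{Effect of the anomaly counterterm}
\label{AnomalySec}

Once finite counterterms are present, one order in $\kappa$ contains graphs with different numbers of loops. The physical quantity is then the coefficient of $\ln\mu^2$, which need not track the $1/\eps$ pole~\cite{Logs}. An $L$-loop simple pole without subdivergences contributes $L$ times its residue to this coefficient.

\subsection{Anomalous amplitudes at four loops}
\label{FourLoopSec}

Take the $F^3$ counterterm, and add no further finite terms with irrational coefficients. At order $\kappa^{10}$ we must combine eq.~(\ref{FourLoopDiv}), eq.~(\ref{Insertion}), and graphs with two or three insertions. The last have at most two loops, so their minimally subtracted poles are rational. Using eq.~(\ref{UZ}), we find
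\begin{equation}
\mu^2\frac{\partial\M}{\partial\mu^2}=\kh^{10}\frac{\K\,(U-2Z)}{(4\pi)^8}\times
\begin{cases}
1-264\zeta_3+\frac14h_1\gamma_d+\cdots\,,&({-}{+}{+}{+})\,,\\[2pt]
\frac12\bigl(1-264\zeta_3+\frac14h_2\gamma_d\bigr)+\cdots\,,&({+}{+}{+}{+})\,.
\end{cases}
\label{FourLoopLog}
\end{equation}
The dots are polynomials in $h$ with rational coefficients, which we have not computed.

The same combination appears in both sectors, and this is a test of eq.~(\ref{Insertion}). The ratio of the four-loop divergence to the one-loop amplitude differs by a factor of $-5$ between the two sectors. Our ratio $(U-2Z)/(U+2Z)$ takes the values $1$ and $-5$.

The three-loop anomalous dimension has been computed for the parity-odd partner of $F^3$. Its quartic-Casimir coefficient is~\cite{Weinberg}
\begin{equation}
\gamma_d^{\rm odd}=40-1056\zeta_3=4\,(10-264\zeta_3)\,.
\end{equation}
The even and odd values can differ through mixing between the self-dual and anti-self-dual parts of $F^3$. We have not proved that this mixing is free of $\zeta_3$, and the next statement assumes that it is.

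Under that assumption, the $\zeta_3$ terms in eq.~(\ref{FourLoopLog}) are
\[
-264\zeta_3(1+h_1)\qquad\hbox{and}\qquad-132\zeta_3(1+h_2)\,.
\]
In each sector, the coefficient that cancels the one-loop amplitude also cancels the $\zeta_3$ term at four loops. This agrees, in sign and magnitude, with the all-loop conjecture of ref.~\cite{BKP}.

\subsection{The four-graviton amplitude at three loops}

We return to order $\kappa^8$ and allow a general counterterm (\ref{CT}). In the $({-}{-}{+}{+})$ sector the only supersymmetric contact term at this order is $R^4$, so we may write
\begin{equation}
\mu^2\frac{\partial\M}{\partial\mu^2}=\frac{B(h_1,h_2)}{(4\pi)^6}\kh^6\,stu\,\M^{\rm tree}\,.
\label{Bdef}
\end{equation}

First take the $F^3$ counterterm. The three-loop graphs with no insertion are finite by eq.~(\ref{Finite}). The two-loop graphs with one insertion are finite by the remark following it. The one-loop graphs with two insertions are computed in Appendix~\ref{OneLoopApp} and contribute $\frac12h_2^2-h_1^2$. Therefore
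\begin{equation}
B(h,2h)=h^2\,.
\label{BF3}
\end{equation}

Next change $H$ by $\Delta H=O(\phi^2)$ at fixed $h_1$. The logarithm is determined by four-dimensional cuts~\cite{Logs,CHW}, to which the Gauss-Bonnet term $h_0$ does not contribute. The vertices of $\Delta H$ have at least four legs and carry nonzero $U(1)$ charge. There are three kinds of cut at this order.
\begin{enumerate}
\item A three- or four-particle cut has a two-derivative tree on one side. The other side is then neutral and contains at most one insertion, at tree level. So $\Delta H$ cannot appear.
\item A two-particle cut with a two-derivative tree on one side has, on the other, a neutral four-point amplitude of two-loop order. The contribution of $\Delta H$ to that amplitude has no cuts, by charge conservation. It has no poles, since $\Delta H$ gives no three-point amplitude. It cannot be a contact term, since $R^4$ has two more derivatives. So it vanishes.
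\item In the remaining two-particle cuts both sides are of one-loop order. Here $\Delta H$ enters only through the product of the all-plus and all-minus amplitudes in the $s$ channel.
\end{enumerate}
The last cut is independent of the loop momentum, as noted in ref.~\cite{CKRT}. Each side is $1+h_2$ times the one-loop amplitude, so by Appendix~\ref{OneLoopApp} it contributes $\frac12(1+h_2)^2$ to $B$. Combining this with eq.~(\ref{BF3}),
\begin{align}
B(h_1,h_2)&=h_1^2+\tfrac12(1+h_2)^2-\tfrac12(1+2h_1)^2\nonumber\\
&=\tfrac12+\tfrac12(1+h_2)^2-(1+h_1)^2\,.
\label{B}
\end{align}
The appearance of the perfect square $(1+h_1)^2$ is a check. Unitarity leads one to expect dependence only on the sum of the loop and counterterm amplitudes, and we did not impose this for $h_1$.

Every counterterm that cancels the anomalous amplitudes has $h_1=h_2=-1$. For all of these, including that of ref.~\cite{BPR},
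\begin{equation}
\mu^2\frac{\partial\M}{\partial\mu^2}=\frac1{2(4\pi)^6}\kh^6\,stu\,\M^{\rm tree}\ne0\,.
\label{Spoil}
\end{equation}
The $R^4$ coupling therefore runs. A finite $R^4$ term only shifts the scale of this logarithm and cannot remove it.

\section{Conclusions and Outlook}
\label{ConclusionSec}

We have extended the link between supergravity and Yang-Mills divergences from two loops to three. The loop-momentum dependence of the three-loop numerators is that of a local source coupled to the second gauge theory. Ordinary renormalization theory therefore applies, and it forbids the $R^4$ divergence. The same method gives the divergence with an $F^3$ insertion in terms of one anomalous dimension.

The anomaly counterterm does not improve the ultraviolet behavior of the theory as a whole. According to eq.~(\ref{B}), the three-loop cancellation needs the anomalous amplitudes: their contribution of $-\frac12$ offsets the $+\frac12$ from the rest. Removing them moves the first four-graviton logarithm from four loops down to three.

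Two calculations would complete the picture in the anomalous sectors. One is the parity-even value of $\gamma_d$. The other is the rational terms in eq.~(\ref{FourLoopLog}), together with the three-loop insertion of $\Delta H$.

It would also be valuable to find an analog of eq.~(\ref{Closed}) at four loops. There the gluon two-point function first acquires a subleading-color term, so the argument of Section~\ref{UVSec} no longer forces finiteness. Such a formula could show why the ${\cal N}=5$ theory is nevertheless finite.

\appendix

\section{Helicity values}
\label{HelicityApp}

We take $s_{ij}=\langle ij\rangle[ji]$ and
\[
\pol^+_\mu=\frac{\langle q|\gamma_\mu|k]}{\sqrt2\langle qk\rangle}\,,\qquad
\pol^-_\mu=-\frac{[q|\gamma_\mu|k\rangle}{\sqrt2[qk]}\,.
\]
For positive helicities,
\begin{equation}
(F_aF_bF_c)=-\frac{[ab][bc][ca]}{\sqrt2}\,,\qquad
(F_aF_bF_cF_d)=\frac{[ab][bc][cd][da]}{2}\,.
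\end{equation}
Field strengths of opposite helicity commute, and a trace containing exactly one of either helicity vanishes. In the $({-}{-}{+}{+})$ sector it follows that $U=0$ and $Z\propto s+t+u=0$.

Momentum conservation gives $\xi_1^{234}\cdot\pol_1=s\,\pol_1\cdot k_4-t\,\pol_1\cdot k_2$. Choosing $q=k_2$,
\begin{equation}
\xi_1^{234}\cdot\pol_1^+=\frac{[12]\langle24\rangle[41]}{\sqrt2}\,,\qquad
\xi_1^{234}\cdot\pol_1^-=-\frac{\langle12\rangle[24]\langle41\rangle}{\sqrt2}\,.
\end{equation}
We also have $[12][23][34][41]=-stP_+$ and $[24]^2\langle12\rangle[23][34]\langle41\rangle=stuP_-$, and $P_+$ is permutation invariant. Hence
\begin{equation}
\begin{array}{c|cccc}
&U&Z&U+2Z&U-2Z\\ \hline
({+}{+}{+}{+})&2\,stuP_+&-\frac32\,stuP_+&-stuP_+&5\,stuP_+\\
({-}{+}{+}{+})&-\frac12\,stuP_-&0&-\frac12\,stuP_-&-\frac12\,stuP_-\\
({-}{-}{+}{+})&0&0&0&0
\end{array}
\label{UZ}
\end{equation}

Equation (\ref{OneLoop}) follows from eq.~(\ref{DC}), with $N_j=1$ for the three boxes, and the Yang-Mills amplitudes~\cite{BK}
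\begin{equation}
A^{(1)}(1^+,2^+,3^+,4^+)=-\frac{iP_+}{48\pi^2}\,,\qquad
A^{(1)}(1^-,2^+,3^+,4^+)=-\frac{iP_-}{48\pi^2}\frac{u^2}{st}\,.
\end{equation}
In ref.~\cite{FourLoop}, the factor $(1-264\zeta_3)/144$ multiplies
\[
\K\bigl(-\tfrac12{\cal O}^{--++}+\tfrac32{\cal O}^{-+++}-30\,{\cal O}^{++++}\bigr)\,,
\]
with ${\cal O}^{-+++}=-12\,stuP_-$ and ${\cal O}^{++++}=-3\,stuP_+$. This gives eq.~(\ref{FourLoopDiv}).

\section{One-loop graphs with two insertions}
\label{OneLoopApp}

Consider a two-particle cut in a channel with invariant $S$. The sum over super-Yang-Mills states reproduces $\K$, multiplied by $S^2$~\cite{BRY}. If we remove the supersymmetric prefactor and multiply by $S^2$, the resulting $T$-matrix elements obey ordinary unitarity for a particle with two helicity states.

Let $x=\sin^2(\theta/2)$ and $a=(\kappa/2)^2S/(4\pi)^2$. In units of $(\kappa/2)^2S$, and up to azimuthal phases, the tree-level elements are
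\begin{equation}
\begin{array}{ll}
{+}{+}\to{+}{+}:\quad\dfrac1{x(1-x)}-h_1^2a^2\,,\qquad&{+}{+}\to{-}{-}:\quad h_2a\,,\\[10pt]
{+}{-}\to{+}{-}:\quad\dfrac{1-x}{x}+h_1^2a^2(1-x)\,,\qquad&{+}{+}\to{+}{-}:\quad h_1a\,.
\end{array}
\end{equation}
The $h_1^2$ terms are the exchange of $\phi$ between two $\phi R^2$ vertices, together with its crossing. They are fixed by factorization, because there is no contact term at this order.

The coefficient of $\ln\mu^2$ is the sum of the scalar-bubble coefficients. Each of these is the rational part of an angular average, since boxes and triangles give only logarithms and infrared divergences~\cite{Bubble}. Let $b_S$ be the rational part of the coefficient of $a^2$ in the averaged cut, with a factor $\frac12$ for identical particles. The contribution to $B$ in eq.~(\ref{Bdef}) is then $\sum_SS^2b_S/s^2$.

Describe the cut momentum by a stereographic coordinate $\zeta$, with $\rho=|\zeta|^2$. The incoming direction is at $\zeta=0$. The outgoing direction is at the real point $w$, where $w^2=x/(1-x)$. The average is taken with measure $d\rho/(1+\rho)^2$ and over the phase of $\zeta$. With the helicity phases included, we need three integrals:
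\begin{align}
I_1&=\biggl\langle\frac{\bar\zeta(\zeta-w)(1+w\zeta)}{\zeta(\bar\zeta-w)(1+w\bar\zeta)}\biggr\rangle
=1+2x\ln x+2(1-x)\ln(1-x)\,,\nonumber\\
I_2&=\biggl\langle\frac{\zeta(\bar\zeta-w)(1+w\zeta)}{\bar\zeta(\zeta-w)(1+w\bar\zeta)}\biggr\rangle
=\frac{1+x}{1-x}+\frac{2x\ln x}{(1-x)^2}\,,\nonumber\\
I_3&=\biggl\langle\frac{(1+w\zeta)^3}{(1+w^2)\rho(1+\rho)(1+w\bar\zeta)}\biggr\rangle
=\int_0^1\frac{(1-x)(1-y)^3\,dy}{y\,[1-(1-x)y]}=\frac1{1-x}-\frac52+\cdots\,.
\end{align}
The dots stand for logarithms and the infrared divergence of a scalar triangle.

The phase integrals are done by residues. For $w<1$ they leave the following integrands.
\begin{itemize}
\item For $I_1$: $-\rho$ when $\rho<w^2$, $\;1-2x-x(\rho+1/\rho)$ when $w^2<\rho<w^{-2}$, and $-1/\rho$ when $\rho>w^{-2}$.
\item For $I_2$: $(1+w^2)\rho(1-w^2\rho)/(1+\rho)$ when $\rho<w^{-2}$, plus its image under $\rho\to1/\rho$.
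\item For $I_3$: $(1-w^2\rho)^3/[(1+w^2)\rho(1+\rho)]$ when $\rho<w^{-2}$, and zero otherwise.
\end{itemize}
The remaining integrals are elementary.

In the $s$ channel the incoming helicities are equal. Flipping both gives $\frac12h_2^2$, and flipping one gives $h_1^2I_1$. The interference of the two ${+}{+}\to{+}{+}$ terms is proportional to $\int dx/[x(1-x)]$ and has no rational part. Thus
\begin{equation}
b_s=\tfrac12h_2^2+h_1^2\,.
\end{equation}

In the $t$ channel the incoming helicities are opposite, and $1-x=-s/t$. The intermediate states ${+}{+}$ and ${-}{-}$ together give $h_1^2I_2$, and the interference term gives $2h_1^2I_3$. Hence
\begin{equation}
b_t=h_1^2\Bigl(\frac4{1-x}-6\Bigr)=-h_1^2\Bigl(\frac{4t}{s}+6\Bigr)\,.
\end{equation}
The $u$ channel follows from $t\leftrightarrow u$. The poles in $s$ cancel in the sum, as locality requires:
\[
t^2b_t+u^2b_u=-2h_1^2s^2\,.
\]
The total contribution to $B$ is $\frac12h_2^2-h_1^2$.

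\end{document}
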